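\documentclass[11pt, twoside]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=25mm, right=25mm, bottom=30mm]{geometry}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\sat}{\mathrm{sat}^*}
\begin{document}
\title{\Large\textbf{SATURATION FOR POSETS WITH A CHAIN COMPONENT}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite poset $\mathcal P$, let $\sat(n,\mathcal P)$ be the least size of a family of subsets of $[n]$ that is maximal subject to having no induced copy of $\mathcal P$.

Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os showed that this number is linear in $n$ for $2C_2$, the union of two incomparable chains on two points. For two incomparable chains on $k\geq3$ points, Ji, Patk\'os and Yue gave a linear upper bound, and the order of growth remained open. We prove that it is constant. More generally, $\sat(n,C_k+\mathcal R)$ is bounded whenever $k\geq 3$ and $\mathcal R$ is any poset of height at most $k$.
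\end{abstract}

\section{Introduction}

A family $\mathcal F$ of subsets of $[n]=\{1,2,\dots,n\}$ contains an \textit{induced copy} of a finite poset $\mathcal P$ if some subfamily of $\mathcal F$, ordered by inclusion, is isomorphic to $\mathcal P$. All copies in this paper are induced. The family $\mathcal F$ is \textit{$\mathcal P$-saturated} if it has no copy of $\mathcal P$, while every strictly larger family of subsets of $[n]$ has one. The \textit{induced saturation number} $\sat(n,\mathcal P)$ is the least size of such a family.

We write $C_k$ for the chain on $k$ points, also called a \textit{$k$-chain}. The \textit{height} of a poset is the number of points in its longest chain. The poset $\mathcal P+\mathcal Q$ is the disjoint union of $\mathcal P$ and $\mathcal Q$, with no relations between them, and $m\mathcal P$ is the union of $m$ such copies of $\mathcal P$. Two families of sets are \textit{incomparable} if no member of one contains, or is contained in, a member of the other. The posets we study are those of the form $C_k+\mathcal R$, and the two examples to keep in mind are shown below.

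\begin{center}
\begin{tikzpicture}
\foreach \x in {-4,-2.8}{
  \draw (\x,0)--(\x,1.8);
  \foreach \y in {0,1.8}{\fill (\x,\y) circle (2pt);}}
\foreach \x in {0.8,2}{
  \draw (\x,0)--(\x,1.8);
  \foreach \y in {0,0.9,1.8}{\fill (\x,\y) circle (2pt);}}
\node at (-3.4,-0.7) {Figure 1: $2C_2$};
\node at (1.4,-0.7) {Figure 2: $2C_3$};
\end{tikzpicture}
\end{center}

Induced saturation was introduced by Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan \cite{F7}. Freschi, Piga, Sharifzadeh and Treglown \cite{FPST} proved that $\sat(n,\mathcal P)$ is either bounded or of order at least $\sqrt n$. Deciding which posets fall on the bounded side is one of the main open problems of the area. The poset $2C_2$ has a special place in it: Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os \cite{KLMPP} proved that $n+2\leq\sat(n,2C_2)\leq 2n$, and none of the known general criteria for unboundedness accounts for this (see Ivan and Jaffe \cite{gluing,four}).

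In the other direction, Keszegh et al.\ \cite{KLMPP} showed that $\sat(n,C_k+\mathcal R)$ is bounded if $\mathcal R$ embeds in $k-1$ consecutive layers of some hypercube. This hypothesis forces $\mathcal R$ to have height less than $k$. It covers two chains of different lengths, but not two chains of the same length. Ji, Patk\'os and Yue \cite{JPY} then showed that $\sat(n,mC_k)=O(n)$, and that the saturation number is bounded for $2C_k+C_1$ and for infinitely many of the posets $mC_2$. The order of growth of $\sat(n,2C_k)$ was left open for every $k\geq3$.

In this paper we settle that question. We prove that $\sat(n,C_k+\mathcal R)$ is bounded for every $k\geq3$ and \textit{every} poset $\mathcal R$ of height at most $k$. In particular $\sat(n,2C_k)=O(1)$ for all $k\geq 3$. The example $2C_2$ shows that the condition $k\geq3$ cannot be dropped.

Our lower bound is proved in the style of Ivan's linear lower bound for the butterfly \cite{Ivan}. She attaches to each point $i$ a largest possible witness $C$ that avoids $i$, shows that $C\cup\{i\}$ lies in the family, and obtains an injection from the ground set. In Section 2 we apply this idea to $C_k+\mathcal R$, and find that it gives the lower bound $n+1$ unless the $k$-chains of the family contain a certain kind of cycle. So a small saturated family must be built around such a cycle. We construct one in Section 3 and complete it in Section 4.

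Saturation for posets, in its non-induced form, goes back to Gerbner, Keszegh, Lemons, Palmer, P\'alv\"olgyi and Patk\'os \cite{G6}; see also Morrison, Noel and Scott \cite{MNS}. The book of Gerbner and Patk\'os \cite{GP} gives the wider background.

\section{A linear lower bound in the absence of cycles}

In this section we identify the obstacle that a small saturated family has to avoid. We first show that a set which meets every $k$-chain in a suitable sense must belong to the family. We then produce such a set for each point $i$, by taking a largest union of minimal sets of $k$-chains that avoids $i$ and adding $i$ to it.

\begin{lemma}\label{safe}
Suppose that $\mathcal R$ contains a $k$-chain, and let $\mathcal F$ be $(C_k+\mathcal R)$-saturated. Let $S\subseteq[n]$ be such that every $k$-chain $\mathcal A\subseteq\mathcal F$ satisfies $\min\mathcal A\subseteq S$ or $S\subseteq\max\mathcal A$. Then $S\in\mathcal F$.
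\end{lemma}
\begin{proof}
If $S\notin\mathcal F$, then $S$ lies in a copy of $C_k+\mathcal R$ inside $\mathcal F\cup\{S\}$. Of the two parts $C_k$ and $\mathcal R$ of this copy, the one that does not contain $S$ lies in $\mathcal F$ and is incomparable to $S$. That part contains a $k$-chain, which contradicts the hypothesis.
\end{proof}

For $k$-chains $\mathcal A$ and $\mathcal B$ of $\mathcal F$, write $\mathcal A\to\mathcal B$ if $\min\mathcal A\not\subseteq\max\mathcal B$. A \textit{cycle of $k$-chains} is a directed cycle for this relation. A cycle of length two is exactly a copy of $2C_k$.

\begin{theorem}\label{acyclic}
Suppose that $\mathcal R$ contains a $k$-chain, and let $\mathcal F$ be a $(C_k+\mathcal R)$-saturated family with no cycle of $k$-chains. Then $|\mathcal F|\geq n+1$.
\end{theorem}
\begin{proof}
As there is no cycle, we may list the $k$-chains of $\mathcal F$ as $\mathcal A_1,\dots,\mathcal A_m$ so that $\min\mathcal A_s\subseteq\max\mathcal A_t$ whenever $s\leq t$. Put $U_0=\emptyset$ and $U_s=\min\mathcal A_1\cup\dots\cup\min\mathcal A_s$. For $i\in[n]$, let $s(i)$ be the largest $s$ with $i\notin U_s$.

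We claim that $U_{s(i)}\cup\{i\}\in\mathcal F$. If $t\leq s(i)$, then this set contains $\min\mathcal A_t$. If $t>s(i)$, then the maximality of $s(i)$ gives
$$U_{s(i)}\cup\{i\}\subseteq U_{s(i)+1}\subseteq\max\mathcal A_t.$$
The claim therefore follows from Lemma~\ref{safe}.

If $U_{s(i)}\cup\{i\}=U_{s(j)}\cup\{j\}$ with $i\neq j$, then $j\in U_{s(i)}\setminus U_{s(j)}$ and $i\in U_{s(j)}\setminus U_{s(i)}$. This is impossible, as the sets $U_s$ are nested. So $i\mapsto U_{s(i)}\cup\{i\}$ is an injection from $[n]$ to the non-empty members of $\mathcal F$. Lemma~\ref{safe} also gives $\emptyset\in\mathcal F$, which completes the proof.
\end{proof}

For $2C_2$ no cycle can occur, and we recover the known lower bound up to an additive constant. The ordering by down-sets used here is that of Keszegh et al.

\begin{corollary}[\cite{KLMPP}]\label{twotwo}
$\sat(n,2C_2)\geq n+1$.
\end{corollary}
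\begin{proof}
Let $\mathcal F$ be $2C_2$-saturated, and for $V\in\mathcal F$ let $D(V)$ be the family of members of $\mathcal F$ strictly contained in $V$. These families are nested. Indeed, if $U\in D(V)\setminus D(V')$ and $U'\in D(V')\setminus D(V)$, then $U\subset V$ and $U'\subset V'$ form a copy of $2C_2$.

If $\mathcal A\to\mathcal B$ for $2$-chains $\mathcal A$ and $\mathcal B$, then $\min\mathcal A$ lies in $D(\max\mathcal A)$ but not in $D(\max\mathcal B)$. Hence $|D(\max\mathcal A)|>|D(\max\mathcal B)|$. So there is no cycle, and Theorem~\ref{acyclic} applies.
\end{proof}

This proof works because any two comparable sets already form a $2$-chain. When $k\geq3$ we can put the bottom of one $k$-chain below the top of another without creating a new $k$-chain, and this leaves room for a cycle of length three.

\section{A cycle of three copies of $\mathcal R$}

In this section we place three copies of $\mathcal R$ in the hypercube so that their $k$-chains form cycles. We then show that each set we shall need to exclude is incomparable to one of the three copies, and lies on a suitable chain that is also incomparable to that copy.

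Fix $k\geq3$ and a non-empty poset $\mathcal R$ of height at most $k$. Let $L$ be the set of points of $\mathcal R$ that are the least point of some $k$-chain, and let $H$ be the set of points that are the greatest point of some $k$-chain. The points of $L$ are minimal in $\mathcal R$, the points of $H$ are maximal, and $L\cap H=\emptyset$. The two sets are either both empty or both non-empty.

Partition the ground set as $[n]=K\cup J\cup T$, where $T\neq\emptyset$, $|J|=k(|K|+1)$, and
$$K=\{a,b,c,d\}\cup X\cup Y\cup Z.$$
Here $X=\{x_p:p\in\mathcal R\}$, $Y=\{y_p:p\in\mathcal R\}$ and $Z=\{z_p:p\in\mathcal R\}$, and all the named points are distinct, so that $|K|=3|\mathcal R|+4$. Write $Y_L=\{y_p:p\in L\}$. For $p\in\mathcal R$ we define three sets.
\begin{itemize}
\item The set $\alpha(p)$ consists of $\{a\}\cup\{x_q:q\leq p\}$, together with $\{b\}\cup Y_L$ if $p\notin L$, and together with $c$ if $p\in H$.
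\item The set $\beta(p)$ consists of $\{b,c\}\cup\{y_q:q\leq p\}$, together with $X\cup Z\cup J\cup T$ if $p\in H$.
\item The set $\gamma(p)$ is obtained from $[n]$ by deleting $\{b\}\cup\{z_q:q\geq p\}$, also deleting $\{a\}\cup Y$ if $p\notin H$, and also deleting $d$ if $p\in L$.
\end{itemize}
Let $\mathcal S=\alpha(\mathcal R)\cup\beta(\mathcal R)\cup\gamma(\mathcal R)$. Figure 3 shows $\mathcal S$ when $\mathcal R=C_3$ and $k=3$.

\begin{center}
\begin{tikzpicture}
\foreach \x in {0,3,6}{
  \draw (\x,0)--(\x,2);
  \foreach \y in {0,1,2}{\fill (\x,\y) circle (2pt);}}
\draw (3,0)--(0,2);
\draw (6,0)--(3,2);
\draw (0,0)--(6,2);
\node at (0,-0.4) {$\alpha(\mathcal R)$};
\node at (3,-0.4) {$\beta(\mathcal R)$};
\node at (6,-0.4) {$\gamma(\mathcal R)$};
\fill[white] (3,1) circle (6pt);
\draw (3,0.7)--(3,1.3);
\fill (3,1) circle (2pt);
\node at (3,-1.2) {Figure 3: the long diagonal joins only its two endpoints};
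\end{tikzpicture}
\end{center}

\begin{lemma}\label{skeleton}
Each of $\alpha(\mathcal R)$, $\beta(\mathcal R)$ and $\gamma(\mathcal R)$ is a copy of $\mathcal R$. The inclusions between members of different copies are exactly
$$\beta(p)\subset\alpha(q),\qquad\gamma(p)\subset\beta(q),\qquad\alpha(p)\subset\gamma(q)\qquad(p\in L,\ q\in H).$$
Every $k$-chain of $\mathcal S$ lies in one copy, and runs from the image of a point of $L$ to the image of a point of $H$.
\end{lemma}
\begin{proof}
If $p<q$, then $p\notin H$ and $q\notin L$, and it follows from the definitions that all three maps preserve the order. If $p\not\leq q$, then $x_p\in\alpha(p)\setminus\alpha(q)$, $y_p\in\beta(p)\setminus\beta(q)$ and $z_q\in\gamma(p)\setminus\gamma(q)$. So we have three copies of $\mathcal R$.

The point $a$ rules out $\alpha(p)\subseteq\beta(q)$, the point $b$ rules out $\beta(p)\subseteq\gamma(q)$, and the points of $T$ rule out $\gamma(p)\subseteq\alpha(q)$. Three possibilities remain.
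\begin{enumerate}
\item If $\beta(p)\subseteq\alpha(q)$, then $c$ forces $q\in H$ and $y_p$ forces $p\in L$. Conversely, for such $p$ and $q$ we have $\beta(p)=\{b,c,y_p\}\subset\alpha(q)$.
\item If $\gamma(p)\subseteq\beta(q)$, then $T$ forces $q\in H$ and $d$ forces $p\in L$. Conversely, for such $p$ and $q$ we have $\gamma(p)\subseteq\{c\}\cup X\cup Z\cup J\cup T\subset\beta(q)$.
\item If $\alpha(p)\subseteq\gamma(q)$, then $a$ forces $q\in H$ and $b$ forces $p\in L$. Conversely, for such $p$ and $q$ we have $\alpha(p)=\{a,x_p\}\subset[n]\setminus\{b,z_q\}=\gamma(q)$.
\end{enumerate}
It follows that the images of $L$ are minimal in $\mathcal S$ and the images of $H$ are maximal. Hence a chain that meets two different copies has exactly two members. Since $k\geq3$, the last assertion follows.
\end{proof}

We say that a chain $\mathcal D$ of subsets of $[n]$ has
\begin{itemize}
\item \textit{type $\alpha$} if $\min\mathcal D\in\alpha(L)$, and $\max\mathcal D\supseteq\beta(p)$ for every $p\in L$;
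\item \textit{type $\beta$} if $\min\mathcal D\in\beta(L)$ and $\max\mathcal D\in\beta(H)$;
\item \textit{type $\gamma$} if $\max\mathcal D\in\gamma(H)$, and $\min\mathcal D\subseteq\beta(q)$ for every $q\in H$.
\end{itemize}
By Lemma~\ref{skeleton}, every $k$-chain of $\mathcal S$ has one of these types. This property is enough to exclude $C_k+\mathcal R$.

\begin{lemma}\label{free}
If every $k$-chain of a family $\mathcal G$ has type $\alpha$, $\beta$ or $\gamma$, then $\mathcal G$ has no copy of $C_k+\mathcal R$.
\end{lemma}
\begin{proof}
Two chains of different types are never incomparable. Indeed, the bottom of a chain of type $\beta$ is contained in the top of any chain of type $\alpha$. The same holds for $\gamma$ and $\beta$, and for $\alpha$ and $\gamma$.

Suppose that a $k$-chain $\mathcal D\subseteq\mathcal G$ is incomparable to a copy $f(\mathcal R)\subseteq\mathcal G$. Then every $k$-chain of $f(\mathcal R)$ has the same type as $\mathcal D$. If this type is $\alpha$, then $\min\mathcal D$ and the sets $f(p)$ with $p\in L$ are $|L|+1$ distinct members of $\alpha(L)$, which is impossible. Type $\beta$ is excluded in the same way. If the type is $\gamma$, then $\max\mathcal D$ and the sets $f(q)$ with $q\in H$ are $|H|+1$ distinct members of $\gamma(H)$, again a contradiction.
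\end{proof}

The members of $\alpha(\mathcal R)\cup\beta(\mathcal R\setminus H)$ are subsets of $K$, and we call them \textit{small}. The members of $\gamma(\mathcal R)\cup\beta(H)$ contain $J\cup T$, and we call them \textit{large}. For $A\subseteq K$, let $\mathcal S_A$ consist of the small members of $\mathcal S$ contained in $A$ and the large members of $\mathcal S$ containing $A$.

An \textit{$A$-set} is a set $A\cup W$ with $\emptyset\neq W\subsetneq J\cup T$. An $A$-set lies strictly above the small members of $\mathcal S_A$, lies strictly below the large members of $\mathcal S_A$, and is incomparable to every other member of $\mathcal S$.

\begin{lemma}\label{choice}
For every $A\subseteq K$ there are a map $\varphi_A\in\{\alpha,\beta,\gamma\}$ and a possibly empty chain $\mathcal C_A\subseteq\mathcal S_A$, with $|\mathcal C_A|\leq k-1$, that have the following properties.
\begin{enumerate}
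\item[(a)] No member of $\varphi_A(\mathcal R)$ lies in $\mathcal S_A$, and $\mathcal C_A$ is incomparable to $\varphi_A(\mathcal R)$.
\item[(b)] If $\mathcal D\subseteq\mathcal S_A$ is a chain with $|\mathcal D|>|\mathcal C_A|$, and $\mathcal W$ is a non-empty chain of $A$-sets, then the chain $\mathcal D\cup\mathcal W$ has type $\alpha$, $\beta$ or $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with two observations. If $\mathcal S_A$ contains a small member of $\beta(\mathcal R)$, then $b,c\in A$, and so $\mathcal S_A$ misses $\gamma(\mathcal R)$. If $\mathcal S_A$ contains a large member of $\beta(\mathcal R)$, then $a,d\notin A$, and so $\mathcal S_A$ misses $\alpha(\mathcal R)$.

We now distinguish four cases. In each of them, property (a) and the bound $|\mathcal C_A|\leq k-1$ are read off from Lemma~\ref{skeleton}.
\begin{enumerate}
\item Case 1: $\mathcal S_A$ misses $\beta(\mathcal R)$.

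Then $\mathcal S_A$ misses $\alpha(H)$, since each member of $\alpha(H)$ contains a small member of $\beta(\mathcal R)$. It also misses $\gamma(L)$, since each member of $\gamma(L)$ is contained in a large member of $\beta(\mathcal R)$. So $\mathcal S_A$ has no $k$-chain and is incomparable to $\beta(\mathcal R)$. Take $\varphi_A=\beta$ and let $\mathcal C_A$ be a longest chain of $\mathcal S_A$. Property (b) is vacuous.

\item Case 2: $\mathcal S_A$ meets both $\beta(\mathcal R)$ and $\alpha(\mathcal R)$.

By the observations, all members of $\mathcal S_A$ are small, and $b,c\in A$. So $\mathcal S_A\setminus\alpha(L)$ has no $k$-chain and is incomparable to $\gamma(\mathcal R)$. Take $\varphi_A=\gamma$ and let $\mathcal C_A$ be a longest chain of $\mathcal S_A\setminus\alpha(L)$. It is non-empty, since $\mathcal S_A$ meets $\beta(\mathcal R)$.

A longer chain $\mathcal D\subseteq\mathcal S_A$ therefore has at least two members, and it must meet $\alpha(L)$. So its least member lies in $\alpha(L)$, and its next member is $\alpha(q)$ for some $q\notin L$. This gives $Y_L\subseteq A$, and hence $\beta(p)=\{b,c,y_p\}\subseteq A$ for every $p\in L$. The top of $\mathcal D\cup\mathcal W$ is an $A$-set, so this chain has type $\alpha$.

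\item Case 3: $\mathcal S_A$ meets both $\beta(\mathcal R)$ and $\gamma(\mathcal R)$.

Now all members of $\mathcal S_A$ are large, and $a,d\notin A$. So $\mathcal S_A\setminus\gamma(H)$ has no $k$-chain and is incomparable to $\alpha(\mathcal R)$. Take $\varphi_A=\alpha$ and let $\mathcal C_A$ be a longest chain of $\mathcal S_A\setminus\gamma(H)$, which is again non-empty.

A longer chain $\mathcal D\subseteq\mathcal S_A$ has its greatest member in $\gamma(H)$, and the member just below it is $\gamma(p)$ for some $p\notin H$. Thus $A$ avoids $b$ and $Y$, as well as $a$ and $d$. So $A\subseteq\{c\}\cup X\cup Z$, and every $A$-set is contained in $\beta(q)$ for every $q\in H$. The bottom of $\mathcal D\cup\mathcal W$ is an $A$-set, so this chain has type $\gamma$.

\item Case 4: $\mathcal S_A$ is a non-empty subfamily of $\beta(\mathcal R)$.

If some longest chain of $\mathcal S_A$ misses $\beta(H)$, let $\mathcal C_A$ be this chain and take $\varphi_A=\gamma$. Failing that, if some longest chain misses $\beta(L)$, let $\mathcal C_A$ be this chain and take $\varphi_A=\alpha$. In both situations (b) is vacuous.

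Otherwise every longest chain of $\mathcal S_A$ starts in $\beta(L)$ and ends in $\beta(H)$. Let $\mathcal C_A$ be one of them with its top removed, and take $\varphi_A=\gamma$. A chain $\mathcal D\subseteq\mathcal S_A$ longer than $\mathcal C_A$ is a longest chain. Its bottom is therefore a small set in $\beta(L)$ and its top is a large set in $\beta(H)$. Every $A$-set lies between these two, so $\mathcal D\cup\mathcal W$ has type $\beta$.\qedhere
\end{enumerate}
\end{proof}

\section{A constant upper bound on $\sat(n,C_k+\mathcal R)$}

We now extend $\mathcal S$ to a family with no copy of $C_k+\mathcal R$, to which no set that splits $T$ can be added. Treating a large block $T$ as a single point is a standard device \cite{G6,MNS}, and consecutive layers were used to produce long chains in \cite{KLMPP}. Here we attach a separate stack of layers to each $A\subseteq K$. The stack has just enough layers to bring $\mathcal C_A$ up to length $k-1$, and different stacks are placed at different heights so that they do not interact.

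\begin{theorem}\label{main}
Let $k\geq3$ and let $\mathcal R$ be a non-empty poset of height at most $k$. Then, for every $n$,
$$\sat(n,C_k+\mathcal R)\leq 2^{(k+1)(3|\mathcal R|+5)}.$$
\end{theorem}
\begin{proof}
We keep the notation of Section 3. The exponent equals $|K|+|J|+1$. If $n$ is smaller than this, then the bound holds because there are only $2^n$ sets. So we may assume that the partition $[n]=K\cup J\cup T$ exists.

Say that a set \textit{splits} $T$ if it meets $T$ without containing it. For a set $V$ that does not split $T$, define its \textit{weight} by
$$w(V)=\begin{cases}|V\cap J|&\text{if }V\cap T=\emptyset,\\ |V\cap J|+1&\text{if }T\subseteq V.\end{cases}$$
For $A\subseteq K$, put $t_A=k(|K|-|A|)$ and $m_A=k-1-|\mathcal C_A|$, so that $0\leq m_A\leq k-1$. Let
$$\mathcal B_A=\{V\subseteq[n]:\ V\cap K=A,\ V\text{ does not split }T,\ t_A<w(V)\leq t_A+m_A\},$$
and let $\mathcal G$ be the union of $\mathcal S$ and all the families $\mathcal B_A$.

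The weights that occur lie between $1$ and $|J|$, so every member of $\mathcal B_A$ is an $A$-set. The weight strictly increases along a chain of $\mathcal B_A$, so such a chain has at most $m_A$ members.

Moreover, $\mathcal B_A$ and $\mathcal B_{A'}$ are incomparable when $A\neq A'$. Indeed, suppose that $V\in\mathcal B_A$ is contained in $V'\in\mathcal B_{A'}$. Then $A\subsetneq A'$, and so
$$w(V)>t_A\geq t_{A'}+k>w(V'),$$
which contradicts $V\subseteq V'$.

We first show that $\mathcal G$ has no copy of $C_k+\mathcal R$. By Lemma~\ref{free}, it suffices to check that every $k$-chain of $\mathcal G$ has one of the three types. We know this for the $k$-chains of $\mathcal S$. Any other $k$-chain meets exactly one family $\mathcal B_A$, in a non-empty chain $\mathcal W$ with at most $m_A$ members. Its remaining members belong to $\mathcal S$ and are comparable to an $A$-set, so they form a chain $\mathcal D\subseteq\mathcal S_A$. We have
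$$|\mathcal D|\geq k-m_A=|\mathcal C_A|+1,$$
and Lemma~\ref{choice}(b) shows that $\mathcal D\cup\mathcal W$ has one of the three types.

Next, let $S$ be any set that splits $T$. We show that $\mathcal G\cup\{S\}$ contains a copy of $C_k+\mathcal R$. Put $A=S\cap K$, and note that $S$ is an $A$-set.

Start from $A$ and add the points of $S\cap J$ one at a time. Then add the whole of $T$ in one step, and finally add the points of $J\setminus S$ one at a time. This gives a chain with exactly one set of each weight $0,1,\dots,|J|+1$. It passes through $S\setminus T$ and $S\cup T$, so each of its sets is comparable to $S$ and different from $S$. Exactly $m_A$ of its sets lie in $\mathcal B_A$. Together with $S$ and $\mathcal C_A$, these form a chain of size
$$m_A+1+|\mathcal C_A|=k.$$
Every member of this chain is an $A$-set or belongs to $\mathcal C_A$. By Lemma~\ref{choice}(a), the chain is therefore incomparable to $\varphi_A(\mathcal R)$. This is the required copy of $C_k+\mathcal R$.

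Finally, extend $\mathcal G$ to a maximal family $\mathcal F$ with no copy of $C_k+\mathcal R$. Then $\mathcal F$ is saturated, and we have just seen that none of its members splits $T$. Hence $|\mathcal F|\leq2^{|K|+|J|+1}$, as claimed.
\end{proof}

This completes the picture for two chains.

\begin{corollary}\label{twochains}
Let $k\geq l\geq1$. Then $\sat(n,C_k+C_l)$ is bounded unless $k=l=1$ or $k=l=2$. In particular, $\sat(n,2C_k)=O(1)$ for every $k\geq3$. In the two exceptional cases the saturation number is at least $n+1$.
\end{corollary}
\begin{proof}
For $k\geq3$, apply Theorem~\ref{main} with $\mathcal R=C_l$. The poset $C_2+C_1$ has saturation number at most $4$ by \cite{KLMPP}. A $2C_1$-saturated family is a maximal chain, so it has $n+1$ members, and $2C_2$ is covered by Corollary~\ref{twotwo}.
\end{proof}

Ji, Patk\'os and Yue \cite{JPY} conjectured that every union of incomparable chains has saturation number $O(n)$, and that this number is bounded when the chains are not all of the same length. Theorem~\ref{main} also gives both statements whenever the longest chain has at least three points. It says nothing about unions of shorter chains.

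\section{Extensions and further work}

We close with two remarks on Theorem~\ref{main} and two questions that it leaves open.

First, the theorem also yields connected posets with bounded saturation number. The argument is an observation of Keszegh et al.\ \cite{KLMPP}.

\begin{proposition}
Let $k$ and $\mathcal R$ be as in Theorem~\ref{main}, and let $\mathcal P$ be obtained from $C_k+\mathcal R$ by adding a greatest point, a least point, or both. Then $\sat(n,\mathcal P)$ is bounded.
\end{proposition}
\begin{proof}
Let $\mathcal F$ be $(C_k+\mathcal R)$-saturated. It certainly has no copy of $\mathcal P$. Neither $\emptyset$ nor $[n]$ can lie in a copy of $C_k+\mathcal R$, so both belong to $\mathcal F$. They extend any copy of $C_k+\mathcal R$ created by a new set to a copy of $\mathcal P$. Hence $\mathcal F$ is also $\mathcal P$-saturated.
\end{proof}

Second, for $2C_k$ the constant in Theorem~\ref{main} is $2^{O(k^2)}$. The counting argument used for chains in \cite{G6} shows that it must be at least exponential in $k$.

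\begin{proposition}
If $n\geq k\geq2$, then $\sat(n,2C_k)\geq2^{\lfloor k/2\rfloor-2}$.
\end{proposition}
\begin{proof}
Let $\mathcal F$ be $2C_k$-saturated and put $j=\lfloor k/2\rfloor$. Each set $S\notin\mathcal F$ lies on a $k$-chain whose other members belong to $\mathcal F\setminus\{\emptyset,[n]\}$. At least $j$ of these members lie on the same side of $S$. So $S$ contains a member of $\mathcal F$ of size at least $j$, or is contained in a member of size at most $n-j$. Therefore
$$2^n\leq|\mathcal F|+2\cdot 2^{n-j}|\mathcal F|\leq2^{n-j+2}|\mathcal F|.\qedhere$$
\end{proof}

Our construction gives each subset of $K$ its own stack of layers, which appears wasteful, and we expect the lower bound to be closer to the truth.

\begin{conjecture}
There is a constant $c$ such that $\sat(n,2C_k)\leq2^{ck}$ for all $k\geq3$ and all $n$.
\end{conjecture}

Finally, our method does not reach $k=2$, because the inclusions between the three copies in Lemma~\ref{skeleton} are then $k$-chains themselves. For $\mathcal R=C_2$ this obstacle is real. For larger $\mathcal R$ of height two, however, a saturated family may contain copies of $2C_2$, so cycles are available and Theorem~\ref{acyclic} need not apply. We suspect that $2C_2$ is the only exception.

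\begin{conjecture}
If $\mathcal R\neq C_2$ is a poset of height two, then $\sat(n,C_2+\mathcal R)$ is bounded.
\end{conjecture}

\end{document}
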